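\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\scale}{scale}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title{Counting homomorphisms to sparse graphs\\ in plain exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the homomorphisms from an arbitrary graph on $n$ vertices to a
planar graph on $h$ vertices can be counted in time $2^{O(n)}h^{O(1)}$. The same
bound holds for every class of targets that excludes a topological minor. Given a
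suitable witness, it also holds for targets of bounded twin-width that exclude a
biclique, and for targets whose strong colouring numbers are at most $f(r)$, where
$\sum_r \log f(r)/r^2$ converges. One algorithm covers all three cases. It works
over any commutative semiring, so it also solves valued constraint satisfaction
problems, and it gives a single-exponential algorithm for subgraph isomorphism.
This extends the result of Carbonnel [arXiv'26] on deciding and minimising to
counting, and to new classes of targets.

The condition on colouring numbers is close to optimal. Under the Exponential
Time Hypothesis, no such algorithm exists for targets with strong colouring
numbers at most $\max\{3,2^{\varepsilon r}\}$, for any $\varepsilon>0$. In
particular, bounded expansion does not suffice.
\end{abstract}

\section{Introduction}

Graph homomorphisms give a common language for colouring problems, constraint
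satisfaction, and the partition functions of statistical physics. A homomorphism
from a graph $G$ to a \emph{target} graph $H$ is a map from $V(G)$ to $V(H)$ that
sends edges to edges. If $G$ has $n$ vertices and $H$ has $h$ vertices, then
exhaustive search tries $h^n$ maps. When $H$ is complete, the problem is graph
colouring, and it can be solved in time $2^n n^{O(1)}$ for any number of
colours~\cite{BHK09}. For arbitrary targets no such saving is expected. Cygan et
al.~\cite{Cygan17} proved that the Exponential Time Hypothesis (ETH) rules out
time $2^{o(n\log h)}$.

A class of targets is called \emph{plain exponential} if the problem can be
solved in time $c^nh^{O(1)}$ for one constant $c$ and all targets in the class.
The graph $G$ is unrestricted. The search for such classes was begun by Fomin,
Heggernes, and Kratsch~\cite{FHK07} and continued by Wahlstr\"om~\cite{Wah11} and
by Bulatov and Dadsetan~\cite{BD20}. Targets of bounded treewidth, bounded
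clique-width, or bounded degree are plain exponential, even for counting. Planar
graphs have none of these properties.

Recently, Carbonnel~\cite{Car26} proved that the existence of a homomorphism can
be decided, and its cost minimised, in plain exponential time when the targets
exclude a topological minor. His algorithm reduces the problem to $2^{O(n)}$
instances of tractable constraint satisfaction problems. Counting the solutions
of a tractable problem is often $\#$P-hard, so such a reduction does not by itself
give a counting algorithm. To our knowledge, the counting problem has been open
already for planar targets.

In this paper we solve it for several of the main families of sparse targets. We
work with sums of products over a commutative semiring. The Boolean semiring gives
the decision problem, the natural numbers give counting, and the min-plus semiring
gives valued constraint satisfaction. Lists, weights, directed edges, and
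constraints of higher arity need no separate treatment.

\subsection*{Contributions}

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, shows that
partition functions can be computed in plain exponential time over
\begin{enumerate}[(i)]
\item every class that excludes a topological minor;
\item every class of bounded twin-width that excludes a biclique as a subgraph;
\item every class of ordered graphs with strong colouring numbers at most $f(r)$,
where $f$ is non-decreasing and $\sum_r\log f(r)/r^2<\infty$.
\end{enumerate}
In (ii) and (iii), the sequence or order that witnesses the bound is part of the
input. Case (ii) includes graphs of bounded stack number or queue number. Case
(iii) includes intersection graphs of balls of bounded ply in any fixed dimension.
As far as we know, (ii) and (iii) are new in this generality even for the decision
problem.

The proof rests on one parameter of an ordered graph, which we call its
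\emph{trace growth}. Cut the order at a vertex $v$, and map a tree into the graph
so that its root goes to $v$, some chosen leaves go before $v$, and no other vertex
does. The trace of the map is its restriction to the chosen leaves. In
Section~\ref{sec:alg}, we show that a bound of $c^m$ on the number of traces of an
$m$-vertex tree gives an algorithm with base $3c$. In Section~\ref{sec:growth}, we
prove such a bound in each of the three cases.

Our second result, Theorem~\ref{thm:lower}, limits how far (iii) can be extended.
The function $f(r)=2^{r/\log^2(r+8)}$ is covered by (iii), whereas
$f(r)=\max\{3,2^{\varepsilon r}\}$ is impossible under the ETH. The proof, in
Section~\ref{sec:lower}, lays many routing networks of different scales along one
path. Their capacities add up to a harmonic sum, and the colouring numbers stay
exponential.

We do not classify all plain exponential classes. The cases left open are listed
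in Section~\ref{sec:conc}.

\subsection*{Related work}

The algorithms for bounded treewidth and bounded clique-width are
from~\cite{FHK07} and~\cite{Wah11}, respectively. Bulatov and Dadsetan~\cite{BD20}
generalised the latter to extended clique-width. Baril, Couceiro, and
Lagerkvist~\cite{BCL22} treated semiring problems in terms of component
twin-width, which is bounded exactly when clique-width is. Like these algorithms,
and like Lawler's colouring algorithm~\cite{Law76}, ours is a dynamic programme
over subsets of $V(G)$, and it uses exponential space. We also give a version in
polynomial space, in which $h^{O(1)}$ becomes $h^{O(\log\log h)}$. Carbonnel's
algorithm~\cite{Car26} achieves polynomial space without this loss.

For subgraph isomorphism with an $n$-vertex pattern, Dorn~\cite{Dor10} obtained
time $2^{O(n)}h$ on planar hosts. Bonnet et al.~\cite{TW3} obtained
$2^{O(n\log n)}h$ on hosts of bounded twin-width given with a witness.

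Several ingredients are borrowed. The vertex order in Lemma~\ref{lem:tww} is the
one that Dreier et al.~\cite{DGJOR22} use to bound colouring numbers in terms of
twin-width. The packing argument in Lemma~\ref{lem:scol} is familiar from the
analysis of greedy online Steiner trees~\cite{IW91}. Lower bounds by routing an
instance through a sparse network are due to Marx~\cite{Mar10}; see
also~\cite{CDNW25}. We balance the routes by Valiant's method of intermediate
destinations~\cite{Val82}.

\section{Preliminaries}

\subsection{Partition Functions}

Logarithms are to base $2$. Throughout, $H$ is a finite simple graph with vertex
set $D$, and $h=|D|$. The elements of $D$ are called \emph{labels}. Two labels are
\emph{compatible} if they are equal or adjacent in $H$. We fix a commutative
semiring $\K$.

\begin{definition}
An \emph{instance} $I$ consists of a set $V$ of $n$ variables and a list of
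\emph{constraints} $\phi_i\colon D^{X_i}\to\K$, where each \emph{scope} $X_i$ is a
non-empty subset of $V$. Each constraint is given by the list of its non-zero
entries, and $|I|$ is the size of this description. The \emph{partition function}
of $I$ is
\[
Z(I)=\sum_{\sigma\colon V\to D}\ \prod_i\phi_i(\sigma|_{X_i}).
\]
We say that $I$ is \emph{supported by} $H$ if, whenever $\phi_i(\tau)\ne0$, the
labels used by $\tau$ are pairwise compatible.
\end{definition}

We write $\phi_i(\sigma)$ for $\phi_i(\sigma|_{X_i})$ whenever $\sigma$ is defined
on $X_i$. An operation in $\K$ counts as one step, and an element of $\K$ takes
one unit of space.

\begin{example}\label{ex:hom}
Let $\K=\mathbb N$ and $V=V(G)$. For every edge of $G$, take the constraint that
is $1$ on adjacent labels and $0$ otherwise. Then $Z(I)$ is the number of
homomorphisms from $G$ to $H$. Unary constraints can be added to express lists or
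vertex weights.
\end{example}

\begin{example}\label{ex:vcsp}
Let $\K=(\mathbb Q\cup\{\infty\},\min,+)$, whose zero is $\infty$. Then $Z(I)$ is
the optimum of a valued constraint satisfaction problem. The instance is supported
by $H$ if every tuple of finite cost spans a clique of $H$. The finite costs are
arbitrary.
\end{example}

The \emph{primal graph} $G$ of $I$ has vertex set $V$, and two variables are
adjacent if they share a scope. A non-empty set $X\subseteq V$ is \emph{connected}
if $G[X]$ is connected. We write $N(X)$ for the set of variables outside $X$ that
have a neighbour in $X$. Since scopes are cliques, a scope that meets $X$ is
contained in $X\cup N(X)$.

\subsection{Sparse Graph Classes}

An \emph{ordered graph} is a graph with a linear order $<$ on its vertices. The
following notion is due to Kierstead and Yang~\cite{KY03}.

\begin{definition}
For a vertex $u$ of an ordered graph, $\Reach_r(u)$ is the set of all $w\le u$
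that are joined to $u$ by a path of length at most $r$ whose inner vertices are
all greater than $u$. In particular, $u\in\Reach_r(u)$. The ordered graph has
\emph{strong colouring numbers at most $f$} if $|\Reach_r(u)|\le f(r)$ for all $u$
and all $r\ge1$.
\end{definition}

We use the definition of twin-width~\cite{TW1} in terms of partitions.

\begin{definition}
A \emph{partition sequence} of $H$ is a sequence $\cP_1,\dots,\cP_h$ of partitions
of $D$ in which $\cP_1=\{D\}$ and each $\cP_{i+1}$ arises from $\cP_i$ by
splitting one part in two. Two distinct parts are \emph{mixed} if there is both an
edge and a non-edge between them. The sequence has \emph{width at most $d$} if, in
every $\cP_i$, every part is mixed with at most $d$ others. The \emph{twin-width}
of $H$ is the least width of a partition sequence.
\end{definition}

In a tree decomposition, an \emph{adhesion set} is the intersection of two
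adjacent bags. The \emph{torso} of a node is the graph induced by its bag, with
each adhesion set at that node made into a clique. We need two structural results.

\begin{theorem}[\cite{GM15}]\label{thm:gm}
For every $t$ there is an $a$ with the following property. Every graph without a
topological $K_t$-minor has a tree decomposition in which all adhesion sets have
size at most $a$, and every torso either has no $K_a$-minor or has at most $a$
vertices of degree greater than $a$. For fixed $t$, such a decomposition can be
found in polynomial time.
\end{theorem}

\begin{theorem}[\cite{HOQRS17}]\label{thm:minor}
Let $a\ge4$. Every graph without a $K_a$-minor has an order with strong colouring
numbers at most $\binom{a-1}{2}(2r+1)$.
\end{theorem}

The order in~\cite{HOQRS17} does not depend on $r$. It is built by repeated
shortest-path computations, and can be found in polynomial time.

\section{Plain Exponential Target Classes}\label{sec:main}

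We define trace growth in Section~\ref{sec:trace} and state the main result in
Section~\ref{sec:statement}. Section~\ref{sec:cons} gives applications, and
Section~\ref{sec:limit} gives the lower bound.

\subsection{Trace Growth}\label{sec:trace}

\begin{definition}
A \emph{pattern} is a triple $(T,t,B)$, where $T$ is a tree with root $t$, and $B$
is a set of leaves of $T$ with $t\notin B$. Let $v$ be a label of an ordered graph
$(H,<)$. A \emph{placement of the pattern at $v$} is a map
$\alpha\colon V(T)\to D$ such that
\begin{itemize}
\item adjacent vertices of $T$ receive compatible labels;
\item $\alpha(t)=v$, and $\alpha(x)\ge v$ for all $x\notin B$;
\item $\alpha(b)<v$ for all $b\in B$.
\end{itemize}
The restriction $\alpha|_B$ of a placement is a \emph{trace of the pattern at $v$}.
\end{definition}

Note that $T-B$ is a subtree that contains the root.

\begin{definition}
Let $c\ge1$. An ordered graph has \emph{trace growth at most $c$} if every pattern
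with $m$ vertices has at most $c^m$ traces at each label.
\end{definition}

The number of placements need not be bounded by any function of $m$, since a label
may have many neighbours that come after it.

\subsection{Three Families of Sparse Targets}\label{sec:statement}

\begin{theorem}[Main]\label{thm:main}
Let $\cH$ be a class of graphs that satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item For some $t$, no member of $\cH$ has a topological $K_t$-minor.
\item For some $d$ and $s$, every member of $\cH$ has no $K_{s,s}$-subgraph and is
given with a partition sequence of width at most $d$.
\item For some non-decreasing $f$ with $\sum_{r\ge1}\log f(r)/r^2<\infty$, every
member of $\cH$ is given with an order that has strong colouring numbers at most
$f$.
\end{enumerate}
Given $H\in\cH$ and an instance $I$ supported by $H$, the partition function $Z(I)$
can be computed in $2^{O(n)}(h+|I|)^{O(1)}$ steps. It can also be computed in
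polynomial space and $2^{O(n)}h^{O(\log\log h)}|I|^{O(1)}$ steps. The constants
depend only on $\cH$.
\end{theorem}

The theorem has an algorithmic part and a combinatorial part. They are proved in
Sections~\ref{sec:alg} and~\ref{sec:growth}, respectively.

\begin{theorem}\label{thm:alg}
Given an ordered graph $(H,<)$ of trace growth at most $c$ and an instance $I$
supported by $H$, one can compute $Z(I)$
\begin{enumerate}[(a)]
\item in $(3c)^n(h+|I|)^{O(1)}$ steps;
\item in polynomial space and $(3c)^{2n}(hn)^{\log n}(h+|I|)^{O(1)}$ steps.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:growth}
Let $\cH$ be as in Theorem~\ref{thm:main}. There is a constant $c$ such that, for
every $H\in\cH$, an order of trace growth at most $c$ can be found in polynomial
time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find an order by Theorem~\ref{thm:growth} and apply Theorem~\ref{thm:alg}. Part
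(a) gives the first bound. For the second, note that $n^{\log n}=2^{O(n)}$. If
$n\le\log^2h$, then $h^{\log n}=h^{O(\log\log h)}$. Otherwise
$h^{\log n}\le2^{\sqrt n\log n}=2^{O(n)}$.
\end{proof}

\subsection{Algorithmic Consequences}\label{sec:cons}

\begin{example}
Condition (i) holds for planar graphs, for every proper minor-closed class, and
for graphs of bounded degree.
\end{example}

\begin{example}
Graphs of bounded stack number or bounded queue number have bounded
twin-width~\cite{TW2}. Their subgraphs have linearly many edges, so they exclude a
biclique. They therefore fall under (ii).
\end{example}

\begin{example}
Consider the intersection graph of a family of balls in $\mathbb R^k$ in which
every point lies in at most $p$ balls. Order the balls by decreasing radius. As
in~\cite{DPUY22}, a volume argument bounds the strong colouring numbers. If $u$
has radius $\rho$, then each member of $\Reach_r(u)$ contains a ball of radius
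$\rho$ that lies within distance $(2r+1)\rho$ of the centre of $u$. Hence
$|\Reach_r(u)|\le p(2r+1)^k$, and (iii) holds.
\end{example}

In the next two corollaries, $\cH$ is any class as in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:count}
The homomorphisms, or the list homomorphisms, from an $n$-vertex graph $G$ to a
graph $H\in\cH$ can be counted in time $2^{O(n)}h^{O(1)}$. Moreover, there is one
constant $C$ such that, for every fixed $H\in\cH$, they can be counted in time
$O(C^n)$ and polynomial space.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to Example~\ref{ex:hom}. Every number computed in
Section~\ref{sec:alg} counts partial assignments, so it has $O(n\log h+1)$ bits.
\end{proof}

\begin{corollary}
Whether an $n$-vertex graph $G$ is isomorphic to a subgraph of $H\in\cH$ can be
decided in time $2^{O(n)}h^{O(1)}$.
\end{corollary}

\begin{proof}
We use colour-coding~\cite{AYZ95}. By~\cite{NSS95}, in time $2^{O(n)}h^{O(1)}$ one
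can list maps $\chi\colon D\to\{1,\dots,n\}$ such that every $n$-element subset of
$D$ is mapped injectively by one of them. Let $\K$ consist of all families of
subsets of $\{1,\dots,n\}$. The sum of two families is their union. Their product
consists of all unions of two disjoint sets, one from each family. This is a
commutative semiring, and an operation takes time $2^{O(n)}$. For each $\chi$, take
the edge constraints of Example~\ref{ex:hom}, and give every variable the unary
constraint $a\mapsto\{\{\chi(a)\}\}$. Then $Z(I)$ is non-empty if, and only if,
$\chi\circ\sigma$ is injective for some homomorphism $\sigma$.
\end{proof}

Unary constraints are supported by every graph, so variables can be fixed one at a
time. With at most $nh$ further runs of the algorithm, we can thus find an optimal
assignment in Example~\ref{ex:vcsp}, or sample a homomorphism uniformly at random.

\subsection{A Complexity Lower Bound}\label{sec:limit}

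\begin{theorem}\label{thm:lower}
Let $0<\varepsilon\le1$, and let $\cH_\varepsilon$ be the class of ordered graphs
with strong colouring numbers at most $\max\{3,2^{\varepsilon r}\}$. Suppose that,
for $n$-vertex graphs $G$ and $H\in\cH_\varepsilon$, one of the following can be
done in time $2^{O(n)}h^{O(1)}$:
\begin{enumerate}[(a)]
\item deciding whether there is a list homomorphism from $G$ to $H$;
\item counting the homomorphisms from $G$ to $H$.
\end{enumerate}
Then the ETH fails.
\end{theorem}

The proof is in Section~\ref{sec:lower}. A class whose strong colouring numbers are
bounded for each $r$ has bounded expansion~\cite{Zhu09}. So, under the ETH,
Corollary~\ref{cor:count} does not extend to all classes of bounded expansion.

\section{Sufficiency: Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Both algorithms need to list traces.

\begin{lemma}\label{lem:list}
The traces of a pattern $(T,t,B)$ at a label $v$ can be listed without repetition,
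with polynomial delay and in polynomial space.
\end{lemma}

\begin{proof}
Given labels for some vertices of $B$, we can test in time $O(|V(T)|h^2)$ whether
they extend to a placement. Working from the leaves to the root, we compute for
each vertex the set of its labels that extend to the subtree below it. Now assign
the vertices of $B$ one by one by backtracking, and continue only with partial
assignments that pass the test. Every branch ends in a trace.
\end{proof}

Let $X\subseteq V$ be connected and let $B\subseteq N(X)$. We fix a tree $T_{X,B}$
by taking a spanning tree of $G[X]$ and joining each $b\in B$ to one of its
neighbours in $X$.

\begin{lemma}\label{lem:support}
Let $\sigma\colon X\cup N(X)\to D$ satisfy $\phi_i(\sigma)\ne0$ whenever $X_i$
meets $X$. Suppose that $\sigma\ge v$ on $X$, that $\sigma<v$ on $B$, and that
$\sigma(t)=v$ for some $t\in X$. Then $\sigma|_B$ is a trace of $(T_{X,B},t,B)$ at
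$v$.
\end{lemma}

\begin{proof}
Every edge of $T_{X,B}$ lies in a scope that meets $X$. As $I$ is supported by $H$,
the ends of the edge have compatible labels. So $\sigma|_{X\cup B}$ is a placement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
A \emph{state} is a triple $(X,v,\beta)$, where $X$ is connected, $v\in D$, and
$\beta$ maps $N(X)$ to labels smaller than $v$. Its value is
\[
W(X,v,\beta)=\sum_{\substack{\sigma\colon X\to D\\ \min\sigma=v}}\
\prod_{i\colon X_i\cap X\ne\emptyset}\phi_i(\sigma\cup\beta).
\]
The partition function is the product, over the components $X$ of $G$, of the sums
$\sum_vW(X,v,\emptyset)$.

Group the terms of $W(X,v,\beta)$ by the non-empty set $A=\sigma^{-1}(v)$. Let
$\gamma_A$ extend $\beta$ by the value $v$ on $A$. A scope that meets
$X\setminus A$ meets exactly one component $Y$ of $G[X\setminus A]$, because it is
a clique. Every other scope that meets $X$ lies in $A\cup N(X)$. Let $\Phi_A$ be
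the product of $\phi_i(\gamma_A)$ over these other scopes. We have
$N(Y)\subseteq A\cup N(X)$, and the only requirement on $\sigma|_Y$ is that its
minimum exceed $v$. By distributivity,
\begin{equation}\label{eq:rec}
W(X,v,\beta)=\sum_{\emptyset\ne A\subseteq X}\Phi_A\ \prod_Y\ \sum_{u>v}
W\bigl(Y,u,\gamma_A|_{N(Y)}\bigr),
\end{equation}
where $Y$ ranges over the components of $G[X\setminus A]$. The triples on the right
are states, since $\gamma_A\le v<u$.

Call $(X,v,\beta)$ \emph{relevant} if $\beta$ is a trace of
$(T_{X,N(X)},t,N(X))$ at $v$ for some $t\in X$. If a state has a non-zero value,
then its sum has a term in which all factors are non-zero. By
Lemma~\ref{lem:support}, such a state is relevant. For each $X$ there are at most
$hnc^n$ relevant states, and Lemma~\ref{lem:list} lists them.

We evaluate~(\ref{eq:rec}) for the relevant states in order of increasing $|X|$.
The values are kept in a search tree, and a missing state is read as zero. A state
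takes $2^{|X|}(h+|I|)^{O(1)}$ steps. Since $\sum_{X\subseteq V}2^{|X|}=3^n$, the
bound follows.
\end{proof}

To save space, we cut the order at a label where the instance falls into halves.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
For a connected set $U$, a threshold $\theta\in D\cup\{-\infty\}$, and a map
$\gamma\colon N(U)\to D$, let
\[
R(U,\theta,\gamma)=\sum_{\substack{\sigma\colon U\to D\\ \min\sigma>\theta}}\
\prod_{i\colon X_i\cap U\ne\emptyset}\phi_i(\sigma\cup\gamma).
\]
Then $Z(I)$ is the product of $R(U,-\infty,\emptyset)$ over the components $U$ of
$G$.

Let $m=|U|$ and consider one assignment $\sigma$ in the sum. Let $v$ be the
greatest label for which the set $\{x\in U\mid\sigma(x)\ge v\}$ has a component $X$
with more than $m/2$ variables. The label $\min\sigma$ has this property, so $v$
exists and $v>\theta$. The component $X$ is unique. Put
\[
A=X\cap\sigma^{-1}(v),\qquad B=N(X)\cap U,\qquad\beta=\sigma|_B.
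\]
By the choice of $v$, the set $A$ is non-empty and all components of
$G[X\setminus A]$ have at most $m/2$ variables. Also $\theta<\beta<v$. We call
$(v,X,A,\beta)$ the \emph{signature} of $\sigma$.

Conversely, take any quadruple with these properties. The assignments that have it
as their signature are exactly those with $\sigma=v$ on $A$, $\sigma=\beta$ on $B$,
$\sigma>v$ on $X\setminus A$, and $\sigma>\theta$ elsewhere. Indeed, for such an
assignment $X$ is a component at the label $v$. At any greater label, every
component lies in $X\setminus A$ or in $U\setminus X$, and so has at most $m/2$
variables.

Let $\gamma'$ extend $\gamma\cup\beta$ by the value $v$ on $A$. Each component $Y$
of $G[U\setminus(A\cup B)]$ lies inside $X$ or is disjoint from it, and
$|Y|\le m/2$. Put $\theta_Y=v$ in the first case and $\theta_Y=\theta$ in the
second. The assignments with the given signature contribute
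\[
\prod_{i\colon\emptyset\ne X_i\cap U\subseteq A\cup B}\phi_i(\gamma')\ \cdot\
\prod_YR\bigl(Y,\theta_Y,\gamma'|_{N(Y)}\bigr).
\]
Fix any $t\in A$. By Lemma~\ref{lem:support}, the contribution is zero unless
$\beta$ is a trace of $(T_{X,B},t,B)$ at $v$.

It therefore suffices to sum over at most $h(3c)^m$ signatures, which can be listed
in polynomial space. Each leads to at most $m$ recursive calls on sets of size at
most $m/2$. The recursion has at most $\log n+1$ levels, and the sizes along a
branch add up to at most $2n$. This gives the stated time and space.
\end{proof}

\section{Trace Bounds: Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

Cases (ii) and (iii) are Lemmas~\ref{lem:tww} and~\ref{lem:scol}. Case (i) will
follow from the latter and a lemma on tree decompositions.

\begin{lemma}\label{lem:tww}
Let $s\ge2$. Suppose that $H$ has no $K_{s,s}$-subgraph and has a partition
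sequence of width at most $d$. From the sequence one can compute, in polynomial
time, an order of trace growth at most $(d+3)(s-1)$.
\end{lemma}

\begin{proof}
If $h<s$, then any order will do, so assume that $h\ge s$. Call a part \emph{large}
if it has at least $s$ labels, and \emph{small} otherwise. For a label $u$, let
$i(u)\ge2$ be the least $i$ such that $u$ lies in a small part of $\cP_i$. Order
the labels by increasing $i(u)$, breaking ties arbitrarily.

Fix a pattern $(T,t,B)$ and a label $v$, and let $\cP=\cP_{i(v)-1}$. Every label
$u\ge v$ lies in a large part of $\cP$. We describe a placement $\alpha$ by giving
the part of $\alpha(x)$ for each $x\notin B$, and the label $\alpha(b)$ for each
$b\in B$. The description determines the trace. We count descriptions from the root
downwards. The part of the root is known.

Let $x\notin B$ be a child of a vertex whose label lies in the large part $P$. Two
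large parts cannot be completely joined, since $H$ has no $K_{s,s}$. So the part of
$\alpha(x)$ is $P$ or is mixed with $P$. This leaves at most $d+1$ choices.

Let $b\in B$ be a child of such a vertex. Then $\alpha(b)$ has a neighbour in $P$.
If $i(\alpha(b))=i(v)$, then $\alpha(b)$ lies in a small part created by the split
of $\cP$. There are at most $2(s-1)$ such labels. Otherwise $\alpha(b)$ lies in a
small part of $\cP$, which is mixed with $P$ or completely joined to $P$. The small
parts mixed with $P$ contain at most $d(s-1)$ labels. At most $s-1$ labels outside
$P$ are adjacent to all of $P$. In total, there are at most $(d+3)(s-1)$ choices
for $\alpha(b)$.
\end{proof}

In the next proof, the labels of $T-B$ are not described at all. Each label of the
trace is specified relative to another one, which is usually nearby in the tree.

\begin{lemma}\label{lem:scol}
Let $f\ge1$ be non-decreasing, with $\sum_{r\ge1}\log f(r)/r^2<\infty$. There is a
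constant $c$ such that every ordered graph with strong colouring numbers at most
$f$ has trace growth at most $c$.
\end{lemma}

\begin{proof}
Let $g(r)=r^2f(r)$ and $K=4\sum_{j\ge1}2^{-j}\log g(2^j)$. The number $K$ is
finite, because
\[
2^{-j}\log f(2^j)\le4\sum_{2^j\le r<2^{j+1}}\frac{\log f(r)}{r^2}.
\]

Fix a label $v$ and a pattern $(T,t,B)$ with $m$ vertices. Walk around $T$ in
depth-first order, starting from $t$, and let $\pi(x)$ be the time of the first
visit to $x$. The times are distinct integers in $[0,2m)$, and the distance between
$x$ and $y$ in $T$ is at most $|\pi(x)-\pi(y)|$.

Let $\alpha$ be a placement. List $B\cup\{t\}$ so that the labels are
non-increasing. The root comes first. For $b\in B$, let $p(b)$ be a vertex earlier
in the list that minimises $|\pi(b)-\pi(p(b))|$, and let $r_b$ be this minimum. We
claim that
\begin{equation}\label{eq:reach}
\alpha(b)\in\Reach_{r_b}\bigl(\alpha(p(b))\bigr).
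\end{equation}
The path in $T$ from $p(b)$ to $b$ has length at most $r_b$. Its inner vertices are
not leaves, so their labels are at least $v$. Moreover,
$v\ge\alpha(p(b))\ge\alpha(b)$. The image of the path contains a path in $H$ from
$\alpha(p(b))$ to $\alpha(b)$. Every inner vertex of that path is at least $v$ and
differs from $\alpha(p(b))$. This proves~(\ref{eq:reach}).

If $r_b\ge\rho$ and $r_{b'}\ge\rho$ for distinct $b$ and $b'$, then
$|\pi(b)-\pi(b')|\ge\rho$, because one of the two precedes the other in the list.
Also $\pi(b)\ge\rho$, since $\pi(t)=0$. So at most $2m/\rho$ vertices $b$ have
$r_b\ge\rho$. Grouping the vertices according to $2^j\le r_b<2^{j+1}$ gives
\begin{equation}\label{eq:pack}
\sum_{b\in B}\log g(r_b)\le\sum_{j\ge0}\frac{2m}{2^j}\log g(2^{j+1})=Km.
\end{equation}

For each $b\in B$, record the number $r_b$, the sign of $\pi(b)-\pi(p(b))$, and the
position of $\alpha(b)$ in the ordered set in~(\ref{eq:reach}). The first two items
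determine $p(b)$. Repeated application of $p$ leads to the root, whose label is
$v$. Hence the records determine the trace, and the order of the list need not be
recorded. Summing over the vectors $(r_b)$ that satisfy~(\ref{eq:pack}), the number
of traces is at most
\[
\sum_{(r_b)}\ \prod_{b\in B}2f(r_b)
=\sum_{(r_b)}\ \prod_{b\in B}\frac{2g(r_b)}{r_b^2}
\le2^{Km}\Bigl(\sum_{r\ge1}\frac2{r^2}\Bigr)^{|B|}\le2^{(K+2)m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that $H$ has a tree decomposition with adhesion sets of size at most $a$,
and that each torso has an order of trace growth at most $c$. From these one can
compute, in polynomial time, an order of $H$ of trace growth at most $(a+1)c$.
\end{lemma}

\begin{proof}
Root the decomposition. A label is \emph{owned} by the highest node whose bag
contains it. List the nodes so that ancestors precede descendants. Order the labels
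first by their owners, and then by the order of the owner's torso.

Fix a pattern $(T,t,B)$ with $m$ vertices, and a label $v$ owned by a node $z$. Let
$D_z$ be the bag of $z$. Let $S$ be the adhesion set between $z$ and its parent, or
the empty set if $z$ is the root. All labels in $S$ are smaller than $v$.

Let $\alpha$ be a placement at $v$. The image of $T-B$ is connected, contains $v$,
and avoids $S$. It therefore consists of labels owned by $z$ or by descendants of
$z$. For $b\in B$, the label $\alpha(b)$ is adjacent to one of these and is smaller
than $v$. Hence $\alpha(b)\in D_z$. There are at most $(a+1)^m$ ways to choose the
set $B_0=\{b\in B\mid\alpha(b)\in S\}$ and the labels on $B_0$. It remains to show
that $\alpha|_{B\setminus B_0}$ is a trace at $v$ of the pattern
$(T-B_0,t,B\setminus B_0)$ in the torso of $z$.

Let $Q$ be a component of the forest induced by the vertices of $T$ whose labels
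lie outside $D_z$. It contains neither the root nor a vertex of $B$. Its image is
connected and avoids $D_z$, so it lies below a single child of $z$. The labels of
all neighbours of $Q$ in $T$ belong to the adhesion set of that child, which is a
clique of the torso. Give every vertex of $Q$ the label of the parent in $T$ of the
top vertex of $Q$. That parent is not in $B$, so its label is at least $v$.

After doing this for every $Q$ and deleting $B_0$, all labels are owned by $z$, and
adjacent vertices have labels that are compatible in the torso. The two orders agree
on the labels owned by $z$. We have thus obtained a placement in the torso with the
required trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Only case (i) remains. Take the decomposition from Theorem~\ref{thm:gm}, where we
may assume that $a\ge4$. By Lemma~\ref{lem:glue}, it suffices to order the torsos.
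A torso without a $K_a$-minor is handled by Theorem~\ref{thm:minor} and
Lemma~\ref{lem:scol}.

In any other torso, put the vertices of degree greater than $a$ first. If $v$ is
one of them, then fewer than $a$ labels precede $v$, and an $m$-vertex pattern has
at most $a^m$ traces at $v$. Otherwise every label $u\ge v$ has degree at most $a$.
Each vertex of the pattern then has at most $a+1$ possible labels once the label of
its parent is known. So the trace growth is at most $a+1$.
\end{proof}

\section{Hard Instances: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The ETH implies that, for some $\delta>0$, it is impossible to decide in time
$O(2^{\delta N})$ whether a graph with $N$ vertices and maximum degree four is
$3$-colourable~\cite{IPZ01,Cygan17}. Let $F$ be such a graph. Fix an integer
$J\ge2$, and put
\[
P=8^J,\qquad\eta=\sum_{j=1}^{J-1}\frac1j,\qquad
b=\Bigl\lceil\frac{13N}{\eta P}\Bigr\rceil.
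\]
We assume that $N$ is large in terms of $J$. We will encode the $3$-colourability
of $F$ by graphs $G$ and $H$ for which both $n$ and $\log h$ are $O(N/\eta)$.

\subsection{Routing}

The integers $0,\dots,P$ are called \emph{points}, and the unit intervals between
them are called \emph{cells}. For $1\le j<J$, divide $[0,P]$ into $8^j$
\emph{blocks of depth $j$}. These are closed intervals of length $P/8^j$, and we
name them by the binary words of length $3j$. A \emph{link of depth $j$} is a
binary word of length $3j+1$. It joins the two blocks named by its prefix and its
suffix, which may coincide. Thus the blocks and links of one depth form a de Bruijn
graph, and four link ends meet at each block. The \emph{span} of a link of depth
$j$ is $P/8^j$.

Distribute the vertices of $F$ over the cells as evenly as possible, and orient the
edges of $F$ arbitrarily. We call an oriented edge a \emph{message}. A \emph{route}
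for a message from $u$ to $w$ is a walk of positive length in the de Bruijn graph of
some depth. It starts at the block containing the cell of $u$, and it ends at the
block containing the cell of $w$.

\begin{lemma}\label{lem:route}
One can choose in polynomial time a route for every message, so that each link of
span $\ell$ is used by at most $b\ell$ messages.
\end{lemma}

\begin{proof}
Group the messages by their first and last cells. Split each group among the pairs
$(j,y)$, where $1\le j<J$ and $y$ is a block of depth $j$. Up to rounding, give the
pair $(j,y)$ the fraction $1/(j\eta8^j)$ of the group. These fractions add up to
$1$. Suppose that a message is given to $(j,y)$, and that its first and last cells
lie in the blocks $x$ and $z$ of depth $j$. Let $k=3j$. The route of the message
consists of the $2k$ consecutive subwords of length $k+1$ of the word $xyz$.

A block of depth $j$ contains at most $N/2^k+O_J(1)$ vertices of $F$, each of degree
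at most four. So at most $4N/(j\eta4^k)+O_J(1)$ messages have a given pair $(x,y)$,
and the same holds for $(y,z)$. A given link occurs at a given position of the word
$xy$ for exactly $2^{k-1}$ pairs $(x,y)$, and likewise for $yz$. Hence the number of
messages on the link is at most
\[
2k\cdot2^{k-1}\cdot\frac{4N}{j\eta4^k}+O_J(1)=\frac{12N}{\eta8^j}+O_J(1).
\]
For large $N$, this is at most $bP/8^j$.
\end{proof}

\subsection{The Encoding}

For a point $p>0$, let $\scale(p)$ be the largest power of $8$ that divides $p$, and
let $\scale(0)=P$. A point is interior to a block that contains it exactly when its
scale is less than the length of the block. A block of length $\ell$ has seven
interior points of scale $\ell/8$. Assign four of them to its four link ends, and
call them the \emph{ports} of these links. No point is used as a port twice.

Let $G_0$ be the path on the points $0,\dots,P$, together with one vertex for each
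link, joined to the two ports of that link. The graph $G_0$ is connected and has at
most $2P$ edges.

A \emph{state} of a block gives one of three colours to every message that uses a
link at the block. We now give each vertex of $G_0$ its own set of labels.
\begin{itemize}
\item A label of a link gives a colour to every message that uses the link.
\item A label of a point $p$ gives a state to every block that has $p$ in its
interior.
\end{itemize}
The vertices of $H_0$ are all these labels, and its edges are of two kinds.
\begin{itemize}
\item A label of a link is adjacent to a label of one of its ports if it agrees with
the state of the block to which the port was assigned.
\item Labels of $p$ and $p+1$ are adjacent if they give the same state to every
block on which both are defined, and the cell $[p,p+1]$ passes the test below.
\end{itemize}
Every block has length at least $8$. So the two labels together give a state to each
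block that contains the cell. They thereby colour every message that starts or ends
in the cell; the colour is read from the block at the depth of its route. The test
requires that, for each vertex $u$ of $F$ in the cell, some colour equals the colours
of all messages leaving $u$ and differs from the colours of all messages entering
$u$.

A \emph{section} is a homomorphism from $G_0$ to $H_0$ that sends each vertex to one
of its own labels.

\begin{lemma}\label{lem:section}
A section exists if, and only if, $F$ is $3$-colourable.
\end{lemma}

\begin{proof}
Given a proper colouring of $F$, give each message the colour of the vertex that it
leaves. This defines a section.

Conversely, take a section. The interior points of a block form a path, so they all
give the block the same state. The labels of the links force each message to have the
same colour in all blocks of its route. For every vertex of $F$, choose a colour
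provided by the test of its cell. For a message from $u$ to $w$, the colour of $u$
equals that of the message, and the colour of $w$ does not.
\end{proof}

Order $H_0$ as follows. The labels of links come first, by increasing span. The labels
of points come next, by decreasing scale. Ties are broken arbitrarily.

\begin{lemma}\label{lem:reach}
For every vertex $u$ of $H_0$ and every $r\ge1$, we have
$|\Reach_r(u)|\le|V(G_0)|\cdot3^{8br}$.
\end{lemma}

\begin{proof}
We show that each vertex of $G_0$ has at most $3^{8br}$ labels in $\Reach_r(u)$. By
Lemma~\ref{lem:route}, this holds for links of span at most $8r$. Let $w\ne u$ belong
to $\Reach_r(u)$, and fix a path that witnesses this.

Suppose first that $u$ is a label of a point $p$. All vertices of the path, except
possibly $w$, are labels of points of scale at most $\scale(p)$. A block that has $p$
in its interior has endpoints of greater scale. So, before its last step, the path
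stays in the interior of every such block and preserves its state.

If $w$ is a label of a point $q$, then $\scale(q)\ge\scale(p)$. A block that has $q$
in its interior is thus longer than $\scale(p)$. It has the preceding point of the path
in its interior, and hence also $p$. Therefore $w$ is determined by $u$ and $q$.

If $w$ is a label of a link of span $\ell>\scale(p)$, then the path enters the link
from a block that has $p$ in its interior. Again $w$ is determined by $u$ and the link.
If instead $\ell\le\scale(p)$, then $p$ is a multiple of $\ell$, while the ports of the
link have scale $\ell/8$. They are at least $\ell/8$ points away from $p$, so
$\ell\le8r$.

Now suppose that $u$ is a label of a link $e$. Then $w$ is a label of a link of some
span $\ell$, and every link on the path has span at least $\ell$. Assume that
$\ell>8r$. The path leaves $e$ through a port $q$. It then takes fewer than $\ell/8$
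steps along the points before it next enters a link. All ports of links of span at
least $\ell$ are multiples of $\ell/8$, so it enters that link through $q$. The link is
therefore $e$. In between, the path has stayed in the interior of the block to which
$q$ was assigned, and has preserved its state. So the path returns to $u$, which is
impossible. Hence $\ell\le8r$.
\end{proof}

\subsection{Subdividing the Edges}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=\lceil14b/\varepsilon\rceil$. Obtain $G$ and $H$ from $G_0$ and $H_0$ by
replacing every edge with a path of length $L$. The map that sends each label to its
vertex extends along these paths to a homomorphism $\kappa\colon H\to G$. Give each
vertex $x$ of $G$ the list $\kappa^{-1}(x)$. The list homomorphisms from $G$ to $H$
correspond to the sections. By Lemma~\ref{lem:section}, one exists if, and only if, $F$
is $3$-colourable.

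Extend the order of $H_0$ by putting the new vertices last. For a new vertex $u$, the
set $\Reach_r(u)$ contains $u$ and at most one more vertex in each direction along its
path. For an old vertex $u$, it equals the set $\Reach_{\lfloor r/L\rfloor}(u)$ of
$H_0$. This is $\{u\}$ when $r<L$. For large $N$ we have $|V(G_0)|\le2^b$. Since
$3^8<2^{13}$, Lemma~\ref{lem:reach} gives, for $r\ge L$,
\[
|\Reach_r(u)|\le2^b\cdot2^{13br/L}\le2^{14br/L}\le2^{\varepsilon r}.
\]
Hence $H\in\cH_\varepsilon$.

A block of length $\ell$ has at most $3^{4b\ell}$ states. The lengths of the blocks
that have a given point in their interior add up to at most $P/7$. So every vertex of
$G_0$ has at most $3^{bP}$ labels. For large $N$, it follows that
\[
n=O(PL)=O\Bigl(\frac N{\varepsilon\eta}\Bigr)\qquad\text{and}\qquad h=2^{O(N/\eta)},
\]
and that $G$, $H$, and the order can be constructed in time $2^{O(N/\eta)}$. The
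constants here do not depend on $J$. An algorithm as in (a) would therefore decide
$3$-colourability in time $2^{O(N/(\varepsilon\eta))}$. Since $\eta$ tends to infinity
with $J$, the ETH would fail.

Finally, suppose that we have an algorithm as in (b). For $S\subseteq V(G)$, let $H_S$
be the ordered subgraph of $H$ induced by $\kappa^{-1}(S)$. It also belongs to
$\cH_\varepsilon$. By inclusion--exclusion over the $2^n$ graphs $H_S$, we can count
the homomorphisms $\sigma\colon G\to H$ for which $\kappa\circ\sigma$ is surjective.
Every list homomorphism is of this kind. Conversely, if $\kappa\circ\sigma$ is
surjective, then it is an automorphism of $G$, and
$\sigma\circ(\kappa\circ\sigma)^{-1}$ is a list homomorphism. So the count is non-zero
exactly when $F$ is $3$-colourable, and the total time is again $2^{O(n)}h^{O(1)}$.
\end{proof}

\section{Conclusions}\label{sec:conc}

An order of bounded trace growth on the target is enough to compute partition
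functions in plain exponential time. Such orders exist for classes that exclude a
topological minor, for sparse classes of bounded twin-width, and for classes whose
strong colouring numbers satisfy $\sum_r\log f(r)/r^2<\infty$. Under the ETH, an
exponential bound on the strong colouring numbers is not enough, however small its
base.

Our results leave open the functions $f(r)=2^{o(r)}$ for which the sum diverges,
general classes of polynomial expansion, and dense classes of bounded twin-width. We
also do not know whether the witnesses in cases (ii) and (iii) of
Theorem~\ref{thm:main} can be dispensed with, or whether time $2^{O(n)}h^{O(1)}$ can be
achieved for counting in polynomial space.

\end{document}
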